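\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\pcr}{\vec p_{\textup{cr}}}
\newcommand{\en}{\mathfrak e}
\newcommand{\fe}{\mathfrak f}
\newcommand{\se}{\mathfrak s}
\newcommand{\Ent}{\mathsf H}
\newcommand{\MI}{\mathsf I}
\newcommand{\KL}{\mathsf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\err}{err}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
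\title[Growth rate of the number of maximal paths]{Growth rate of the number of maximal paths in sub-critical oriented percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in sub-critical oriented percolation in any dimension, the number of paths visiting the largest possible number of open sites has an almost sure exponential growth rate. The rate is the residual entropy of the directed polymer, so the zero temperature limit commutes with the infinite volume limit. Both statements hold for every bounded i.i.d.\ environment whose lowest value has sub-critical density. We also prove that the rate is continuous in the percolation parameter. The proof shows that two families of optimal paths with different entropies would be forced to meet.
\end{abstract}

\maketitle

\section{Introduction}
A path of length $n$ from the origin in oriented percolation on $\Z_+\times\Z^d$ is called \emph{maximal} if no other such path visits more open sites. This article is about the number of maximal paths. In the super-critical phase the problem amounts to counting open paths. Garet--Gou\'er\'e--Marchand~\cite{GGM} proved that their number has an exponential growth rate, and Fukushima--Junk~\cite{FJ} identified this rate as the zero temperature limit of the free energy of the directed polymer.

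In the sub-critical phase, Duminil-Copin--Kesten--Nazarov--Peres--Sidoravicius~\cite{DKNPS} showed that maximal paths are still exponentially numerous. The existence of a growth rate is raised as an open problem in~\cite[Remark~3.6]{FJ}. The obstacle is that the concatenation of two maximal paths need not be maximal, so the sub-additivity behind~\cite{GGM,FJ} is lost.

We solve this problem for all $d\ge1$ and in the whole sub-critical phase:
\begin{itemize}
\item The growth rate exists almost surely and is deterministic. It equals the residual entropy of the directed polymer.
\item The growth rate depends continuously on the percolation parameter.
\end{itemize}
The first result is proved for general bounded weights. Together with~\cite{GGM,FJ}, it determines the growth rate for every value of the percolation parameter except the critical one.

\section{Setting and known results}
We use the lattice and the sign convention of~\cite{FJ}. Let $(\omega(t,x))_{(t,x)\in\Z\times\Z^d}$ be i.i.d.\ random variables with values in $[0,1]$ whose support contains $0$. Any bounded law can be brought to this form by an increasing affine map. In the \emph{Bernoulli case}, a site is open ($\omega=0$) with probability $p$ and closed ($\omega=1$) otherwise.

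A \emph{path} is a map $\pi\colon\{s,\dots,t\}\to\Z^d$ with $|\pi(r+1)-\pi(r)|_1\le1$ for $s\le r<t$. We identify it with its graph. Its length is $|\pi|=t-s$, its restriction to $[r,r']$ is the \emph{segment} $\pi[r,r']$, and its energy is
\[
H(\pi):=\sum_{r=s+1}^t\omega(r,\pi(r)).
\]
Let $o=(0,0)$. With $\pi$ ranging over the paths of length $n$ from $o$, set
\[
E_n:=\min_\pi H(\pi),\qquad M_n:=\#\{\pi:H(\pi)=E_n\},\qquad Z_n^\beta:=\sum_\pi e^{-\beta H(\pi)}.
\]
The paths counted by $M_n$ are the maximal paths. For sites $u,v$ that can be joined by a path, $E(u,v)$ is the least energy of such a path. The minimizers are called \emph{geodesics}, and $M(u,v)$ is their number.

Continuing a maximal path from its endpoint shows that $\E[E_n]$ is sub-additive. By the bounded difference inequality and by~\cite{CSY}, the limits
\[
\en:=\lim_{n\to\infty}\frac{E_n}n=\inf_n\frac{\E[E_n]}n,\qquad \fe(\beta):=\lim_{n\to\infty}\frac1n\log Z_n^\beta
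\]
exist almost surely and are deterministic. For fixed $n$, the quantity $e^{\beta E_n}Z_n^\beta$ decreases to $M_n$ as $\beta\to\infty$. Hence the \emph{residual entropy}
\[
\se:=\lim_{\beta\to\infty}\big(\fe(\beta)+\beta\en\big)
\]
exists, and almost surely
\begin{equation}\label{eq:easy}
\limsup_{n\to\infty}\frac1n\log M_n\le\se.
\end{equation}
In the Bernoulli case we write $\en(p)$, $\fe(\beta,p)$ and $\se(p)$. We denote by $\pcr$ the threshold for the existence of an infinite open path, that is, one of zero energy. The super-critical phase is described by the following result.

\begin{theorem}[{\cite{GGM}, \cite[Theorems 2.2 and 3.3]{FJ}}]\label{thm:known}
For $p>\pcr$ there is $\tilde\alpha_p>0$ such that, almost surely on the event that an infinite open path starts at $o$, the number of open paths of length $n$ from $o$ is $e^{\tilde\alpha_pn+o(n)}$. Moreover, $\tilde\alpha_p=\lim_{\beta\to\infty}\fe(\beta,p)$, and $\tilde\alpha_p$ is continuous in $p>\pcr$.
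\end{theorem}

Less is known below the threshold. Paths with a prescribed proportion of open sites are counted in~\cite{CPV,KS}, where the growth rate is obtained for proportions strictly smaller than the maximal one. For the exact optimizers, exponential lower bounds are proved in~\cite{DKNPS} and, for undirected first-passage percolation, in~\cite{Nak}. The oriented lattices in~\cite{CPV,KS,DKNPS} differ slightly from ours.

\section{Main results}
The first theorem shows that~\eqref{eq:easy} is sharp. The same rate governs the geodesics to every endpoint that is optimal to leading order.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and assume that $\P(\omega(o)=0)<\pcr$. Then almost surely
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac1n\log M_n=\se.
\end{equation}
Moreover, for every $\eps>0$ there exist $\eta,c>0$ such that for all large $n$,
\begin{equation}\label{eq:uniform}
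\P\Big(\exists x:\ E(o,(n,x))\le(\en+\eta)n,\ \big|\log M(o,(n,x))-\se n\big|\ge\eps n\Big)\le e^{-cn}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:bernoulli}
In the Bernoulli case, \eqref{eq:main} holds almost surely for every $p\in(0,1)\setminus\{\pcr\}$. The function $p\mapsto\se(p)$ is positive and continuous on this set, and $\se(p)=\tilde\alpha_p$ for $p>\pcr$.
\end{theorem}

The super-critical half of Theorem~\ref{thm:bernoulli} follows from earlier work, and we dispose of it now.

\begin{proof}[Proof of Theorem~\ref{thm:bernoulli} for $p>\pcr$]
By ergodicity, an infinite open path starts at some $(t,0)$ with $t\ge0$. So $E_n$ is eventually equal to a finite $E_\infty$. Thus $\en(p)=0$, and $\se(p)=\tilde\alpha_p$ by Theorem~\ref{thm:known}. By compactness there is an infinite path from $o$ of energy $E_\infty$, and it is open from some site $u$ on. For large $n$, following it up to $u$ and then taking any open path up to time $n$ gives a maximal path. Theorem~\ref{thm:known}, applied at every site, gives $\liminf\frac1n\log M_n\ge\tilde\alpha_p$. The upper bound is~\eqref{eq:easy}.
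\end{proof}

\begin{remark}
The identity~\eqref{eq:main} says that the limits $n\to\infty$ and $\beta\to\infty$ of $\frac1n\log(e^{\beta E_n}Z_n^\beta)$ commute. In general lattice systems, the ground state degeneracy for a given boundary condition can be exponentially smaller than the residual entropy predicts; see Aizenman--Lieb~\cite{AL}.
\end{remark}

\begin{remark}
We do not prove~\eqref{eq:main} at $p=\pcr$, because Section~\ref{sec:fluct} needs $\en>0$. The reflection symmetries of the lattice are used in Sections~\ref{sec:boxes} and~\ref{sec:meet}, and we do not treat geodesics in directions that are not optimal.
\end{remark}

\section{Technical difficulty and new ideas}
Cut a long geodesic into blocks. Up to a small error, $\log M_n$ is the largest value, over maximal paths, of the sum of $\log M$ over the blocks. No ergodic theorem applies to this sum, since the path selects its own blocks. What has to be excluded is a coexistence of phases: there might be two families of paths, both with energy $\en n+o(n)$, one having more local ties than the other. The polymer at low temperature would see the richer family. The exact minimizer would be selected by the $o(n)$ term, and might change family infinitely often.

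Two paths through the same pair of distant sites $u,v$ share the number $M(u,v)$, so they cannot belong to different phases. We therefore put the two phases into one slab and force them to meet twice, with a probability that stays bounded below as the slab grows. This follows the general principle that quenched disorder destroys phase coexistence~\cite{AW}. There are three ingredients.

The first is the insertion of an independent slab, which Fukushima and Junk~\cite{FJ} introduced to repair paths. We use it for another purpose. Inserting a slab hardly changes the expected optimum, once energies are centered. Hence the boundary condition that either phase imposes on the slab cannot offer much more than a straight crossing does (Section~\ref{sec:insert}).

The second is to plant a path of unusually low energy in the slab, in the tradition of~\cite{BK93}. Both phases must then achieve a comparable gain. By the BK inequality they are unlikely to do so disjointly (Section~\ref{sec:meet}).

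For this to work, gains of the order of the cost of steering a path must have probability bounded below. Standard concentration bounds lose a logarithm here, which we cannot afford. The third ingredient removes this loss along a sequence of scales. In Section~\ref{sec:boxes} we prove a recursive bound on the steering cost, in the spirit of Chayes' work on critical first-passage percolation~\cite{Cha}. The recursion is useful only if the cost grows at least like a power of the scale. The classical lower bound on fluctuations~\cite{NP} is logarithmic and planar, so in Section~\ref{sec:fluct} we prove a polynomial one by an entropy argument.

Coarse graining and the BK inequality were also combined recently to exclude corners of planar limit shapes~\cite{OAI,JRS}. We do not use those results.

\section{Toolbox}
From now on we assume $\P(\omega(o)=0)<\pcr$. Constants $c,C>0$ may depend on $d$ and on the law of $\omega$, and may change from line to line. Intervals and boxes stand for their sets of integer points.

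It is convenient to center the energy and change its sign. Put $\xi:=\en-\omega$, so that $|\xi|\le1$, and define
\[
W(\pi):=\en|\pi|-H(\pi),\qquad L(u,v):=\max_{\pi\colon u\to v}W(\pi),\qquad L_n:=\en n-E_n.
\]
We call $W(\pi)$ the \emph{weight} of $\pi$. For finite sets of sites, $L(A,B)$ is the largest weight of a path from $A$ to $B$; paths of length $0$ are allowed. If $\pi$ goes from $u$ to $v$, we write
\[
S(\pi)=S(u,v):=\log M(u,v).
\]
If a geodesic $\pi$ is cut into segments $\pi^i$, then exactly $\exp\sum_iS(\pi^i)$ geodesics with the same endpoints pass through all the cutting points. In particular, $S(\pi)\ge\sum_iS(\pi^i)$.

\subsection{Known results}
We have $L_n/n\to0$ almost surely and $\E[L(o,(n,x))]\le\E[L_n]\le0$. The bounded difference inequality, applied to time layers, gives
\begin{equation}\label{eq:azuma}
\P(L_n\ge x)\le e^{-2x^2/n},\qquad x\ge0.
\end{equation}

We use the Harris inequality for events increasing in $\xi$, and the BK inequality~\cite{BK85,AGH} in the following form. Let each $A_i$ be the event that some path in a given finite family has weight at least a given number. Then the probability that $A_1,\dots,A_k$ are realized by paths that are disjoint, initial sites excepted, is at most $\prod_i\P(A_i)$. Both inequalities remain valid conditionally on the environment outside a deterministic set.

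We write $\Ent$, $\MI$ and $\KL$ for Shannon entropy, mutual information and relative entropy. Besides the chain rule and Pinsker's inequality, we use
\begin{equation}\label{eq:entropy}
\int\psi\,d\nu\le\KL(\nu\|\nu')+\log\int e^\psi d\nu',\qquad
\int\Big|\log\frac{d\nu}{d\nu'}\Big|\,d\nu\le\KL(\nu\|\nu')+1.
\end{equation}
The second bound follows from $x\log x\ge-1/e$.

\subsection{Rare blocks}
The \emph{blocks} of a path $\pi$ of length $k\ell$ from $o$ are the segments $\pi[(i-1)\ell,i\ell]$, $1\le i\le k$.

\begin{lemma}\label{lem:rare}
Let $B$ be an event depending only on the environment at times in $(0,\ell]$. Call a block bad if the translate of $B$ to its initial site occurs. If $\delta>0$ and
\begin{equation}\label{eq:rare}
\P(B)<\big(2e(2\ell+1)^d\big)^{-1/\delta},
\end{equation}
then with probability at least $1-e^{-k}$, every path of length $k\ell$ from $o$ has at most $\delta k$ bad blocks.
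\end{lemma}
\begin{proof}
There are at most $(2\ell+1)^{dk}$ choices for the initial sites and $2^k$ choices for the set of bad blocks. By independence, each choice with more than $\delta k$ bad blocks has probability at most $\P(B)^{\delta k}$.
\end{proof}

As a first application we check that $\en>0$. Choose $a>0$ with $\P(\omega(o)\le a)<\pcr$. By the sharpness of the phase transition~\cite{AB,Men}, the probability that some path of length $\ell$ from $o$ collects only values $\omega\le a$ decays exponentially in $\ell$. Lemma~\ref{lem:rare} with $\delta=\frac12$ and $\ell$ large gives $\en\ge a/(2\ell)$.

\section{Polynomial fluctuations}\label{sec:fluct}
This section is devoted to the following bound.

\begin{proposition}\label{prop:fluct}
There is $\alpha\in(0,\frac12]$ such that $\E|L(o,(N,0))|\ge N^{2\alpha}$ for all large $N$.
\end{proposition}

\subsection{The environment seen from a geodesic}
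Attach an independent uniform mark to each site. In this section the marks are part of the environment, and $\cF_t$ is the $\sigma$-field of the environment at times in $(0,t]$. A path \emph{beats} another one with the same endpoints if it has larger weight, or equal weight and a larger sum of marks. Almost surely there is a unique best path between any two sites that can be joined, and its segments are best paths.

Let $\gamma$ be the best path from $o$ to $(N,0)$, and set
\[
\theta:=\en/4,\qquad F:=\lfloor W(\gamma)/\theta\rfloor.
\]
Any integer random variable satisfies $\Ent(F)\le\log(1+\E|F|)+C$. So it suffices to prove
\begin{equation}\label{eq:HF}
\Ent(F)\ge c\log N.
\end{equation}

For $1\le t\le N$, let $Y_t$ consist of the step $\gamma(t)-\gamma(t-1)$ and the environment at time $t$ seen from $\gamma(t)$. Let $Q$ be the product of the counting measure on the $2d+1$ steps and the law of one time layer. The environment seen from a deterministic path is i.i.d. Therefore the law of $Y=(Y_t)$ is the restriction of $Q^{\otimes N}$ to the set on which the steps add up to $0$ and form a best path.

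For an interval $I\subset(0,N]$, let $w_I:=(\xi(t,\gamma(t)))_{t\in I}$, and write $y(w)$ for the sum of the coordinates of a vector $w$. Let $\cO_I$ be generated by all coordinates of $Y$ other than $w_I$. Let $\cA_I$ be the $\cO_I$-measurable set of values of $w_I$ for which $\gamma$ is a best path. It is an increasing set. If $\rho$ is the law of $\xi(o)$, then the conditional density of $w_I$ given $\cO_I$, with respect to $\rho^I$, is
\begin{equation}\label{eq:gibbs}
\phi_I^*=\mathbf 1_{\cA_I}/\rho^I(\cA_I).
\end{equation}

For $r\le t$, let $\kappa(r,t)$ be $-\log\P(\gamma[0,r]=\pi\mid\cF_t)$ evaluated at $\pi=\gamma[0,r]$. To an interval $J=(r,t]$ we associate the three numbers
\[
h_1(J):=\E\Big[\log\frac{d\,\mathrm{Law}(Y_J)}{dQ^{J}}(Y_J)\Big],\qquad
h_2(J):=\E[\kappa(r,t)],\qquad h_3(J):=\Ent(F\mid\cO_J).
\]
They satisfy
\begin{equation}\label{eq:hbound}
|h_i(J)|\le C\log N.
\end{equation}
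For $h_3$, this holds because $F$ takes at most $CN$ values. For $h_2$, note that $\gamma[0,r]$ is determined by $\gamma(r)$ and $\cF_t$. For $h_1$, the law of $Y_J$ is carried by the set on which the steps form a best path. The $Q^J$-measure of this set is the number of possible endpoints, so Jensen's inequality gives $h_1(J)\ge-d\log(2N+1)$. Since $h_1$ is super-additive over adjacent intervals and $h_1((0,N])=0$, we also get $h_1(J)\le2d\log(2N+1)$.

Let $\langle\cdot\rangle$ denote the average over $s\in(N/4,N/2]$, and put $\bar h_i(T):=\langle h_i((s,s+T])\rangle$. By~\eqref{eq:hbound}, shifting $s$ by $O(\sqrt N)$ changes the average of any term $h_i(\cdot)$ by $o(1)$ as $N\to\infty$.

A \emph{scale} is a power of $4$ in $[N^{1/4},N^{1/2}]$. Given $s$ and a scale $T$, let $B_j:=(s+jT,s+(j+1)T]$ and $X_j:=Y_{B_j}$. We write $X_{<j}$ and $X_{>j}$ for the whole of $Y$ before and after $B_j$, and set
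\begin{align*}
\mathfrak m:={}&\MI(X_{<-1};X_0,X_1,X_2\mid X_{-1})+\MI(X_{<1};X_2,X_3,X_4\mid X_1)\\
&+\MI(X_{-1},X_0,X_1;X_{>2}\mid X_2)+\E\big|\kappa(s+2T,s+3T)-\kappa(s-T,s)\big|.
\end{align*}

\begin{lemma}\label{lem:scales}
There is $C_0$ such that, for large $N$, at least half of the scales satisfy $\langle\mathfrak m\rangle\le C_0$.
\end{lemma}

We call these scales \emph{good}. Given a power $K$ of $4$, divide $B_0$ into $K$ equal intervals, called \emph{windows}. For a window $I$, let $\cL_I\subset\cO_I$ be generated by the coordinates of $X_{<3}$ other than $w_I$. Let $\phi_I$ be the conditional density of $w_I$ given $\cL_I$, with respect to $\rho^I$. From now on $\langle\cdot\rangle$ includes the average over the $K$ windows. The next lemma says that the distant future distorts the law of $w_I$ only by a bounded factor.

\begin{lemma}\label{lem:compare}
For every $\delta>0$ there are $K$ and $C_1$ such that, for large $N$ and every good scale,
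\[
\big\langle\P\big(\phi_I^*(w_I)>C_1\phi_I(w_I)\big)\big\rangle\le5\delta.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:fluct} assuming Lemmas~\ref{lem:scales} and~\ref{lem:compare}]
The top of the support of $\rho$ is $\en=4\theta$, so $c_1:=\frac\theta2\rho([3\theta,1])$ is positive. Apply Lemma~\ref{lem:compare} with $\delta:=c_1/35$. Fix a good scale $T$. For a window $I$, let $w^1,w^2$ be conditionally independent copies of $w_I$ given $\cO_I$, and let $F^1,F^2$ be the corresponding values of $F$.

We first show that $F$ is not frozen by $\cO_I$. If $y(w)\le\theta|I|$, then at least $\theta|I|/2$ coordinates of $w$ are at most $2\theta$. Resampling a uniformly chosen coordinate preserves $\rho^I$. For such a $w$, it raises that coordinate by at least $\theta$ with probability at least $c_1$. Since $\cA_I$ is increasing, \eqref{eq:gibbs} gives
\[
\P(F>j\mid\cO_I)\ge c_1\,\P\big(F=j,\ y(w_I)\le\theta|I|\mid\cO_I\big)\qquad\text{for all }j.
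\]
Thus the largest atom $x$ of the conditional law of $F$ satisfies $(1+c_1)(1-x)\ge c_1\P(y(w_I)\le\theta|I|\mid\cO_I)$. By~\eqref{eq:azuma} and a union bound over starting points, $\P(y(w_I)>\theta|I|)=o(1)$. Hence, for large $N$,
\begin{equation}\label{eq:notfrozen}
\P(F^2>F^1)\ge\tfrac12\E[1-x]\ge c_1/5=7\delta.
\end{equation}

Next we show that $F$ is correlated with a function of $X_{<3}$. Let $\Psi$ be the conditional distribution function of $y(w_I)$ given $\cL_I$. Put $\zeta:=\Psi(y(w_I))$ and $\zeta^i:=\Psi(y(w^i))$. Given $\cO_I$ and $w^1$, the set
\[
\{w: y(w)>y(w^1),\ \Psi(y(w))\le\zeta^1+\delta/C_1\}
\]
has measure at most $\delta/C_1$ under $\phi_I\,d\rho^I$. By Lemma~\ref{lem:compare}, the averaged probability that it contains $w^2$ is at most $6\delta$. On $\{F^2>F^1\}$ we have $y(w^2)>y(w^1)$ and $\zeta^2\ge\zeta^1$. So~\eqref{eq:notfrozen} gives
\begin{equation}\label{eq:corr}
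\frac{\delta^2}{C_1}\le\big\langle\E\big[(\zeta^2-\zeta^1)\mathbf 1_{\{F^2>F^1\}}\big]\big\rangle=\big\langle\E[\zeta\,R_I(F)]\big\rangle,
\end{equation}
where $R_I(j):=\P(F<j\mid\cO_I)-\P(F>j\mid\cO_I)$.

Let $I':=I+3T\subset B_3$ and $J:=(s,s+4T]$. The variable $\zeta$ is $\cO_{I'}$-measurable and $\E[R_{I'}(F)\mid\cO_{I'}]=0$, so $\E[\zeta R_{I'}(F)]=0$. Write $\nu_I$ for the conditional law of $F$ given $\cO_I$. Since $\cO_J\subset\cO_I\cap\cO_{I'}$, Pinsker's inequality yields
\[
\E[\zeta R_I(F)]\le\E\|\nu_I-\nu_J\|_1+\E\|\nu_{I'}-\nu_J\|_1\le\sqrt{2(h_3(J)-h_3(I))}+\sqrt{2(h_3(J)-h_3(I'))}.
\]
Averaging and using~\eqref{eq:corr}, we find $\bar h_3(4T)-\bar h_3(T/K)\ge c$ for each of the at least $c\log N$ good scales. The function $\bar h_3$ is non-decreasing with values in $[0,\Ent(F)]$. Hence the sum of these increments is at most $(1+\log_4K)\Ent(F)$, which proves~\eqref{eq:HF}.
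\end{proof}

\subsection{Bounded information per scale}
\begin{proof}[Proof of Lemma~\ref{lem:scales}]
The first term of $\mathfrak m$ equals
\[
h_1((0,s+3T])-h_1((0,s])+h_1((s-T,s])-h_1((s-T,s+3T]).
\]
Its average is $\bar h_1(T)-\bar h_1(4T)+o(1)$. The same computation applies to the second and third terms. For the last term, consider
\[
\kappa(s+2T,s+3T)-\kappa(s-T,s+3T)\qquad\text{and}\qquad\kappa(s-T,s)-\kappa(s-T,s+3T).
\]
The first difference is non-negative. The second is a log-likelihood ratio, to which~\eqref{eq:entropy} applies. Both have averaged expectation $\bar h_2(T)-\bar h_2(4T)+o(1)$. Altogether,
\[
0\le\langle\mathfrak m\rangle\le3\big(\bar h_1(T)-\bar h_1(4T)\big)+2\big(\bar h_2(T)-\bar h_2(4T)\big)+2.
\]
The sum over all scales telescopes and is at most $C\log N$ by~\eqref{eq:hbound}. There are at least $c\log N$ scales, so Markov's inequality finishes the proof.
\end{proof}

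\subsection{The influence of the distant future}
\begin{proof}[Proof of Lemma~\ref{lem:compare}]
We drop the index $I$. Given $Y$, sample $w'$ from $\phi\,d\rho^I$. Let $Y'$ and $X_0'$ be obtained from $Y$ and $X_0$ by replacing $w$ with $w'$.

\emph{Step 1: $\phi$ is nearly constant on its typical set.} We claim that there is an $\cL$-measurable variable $\chi$ with
\begin{equation}\label{eq:flat}
\E|\log\phi(w')-\chi|=\E|\log\phi(w)-\chi|\le\mathfrak m+1.
\end{equation}
Let $\cL^0\subset\cL$ be generated by the coordinates of $X_{<2}$ other than $w$, and by the environment in $B_2\times\Z^d$ seen from $\gamma(s+2T)$. This last object is a function of $X_2$. Let $\phi^0$ be the conditional density of $w$ given $\cL^0$.

The pair formed by $\gamma[0,s+2T]$ and the environment up to time $s+3T$ has density $e^{-\kappa(s+2T,s+3T)}$ with respect to the counting measure times $\P$. Hence $\log\phi^0(w)+\kappa(s+2T,s+3T)$ is $\cL^0$-measurable. So is $\kappa(s-T,s)$, and we let $\chi$ be the difference of the two. Then $\E|\log\phi^0(w)-\chi|$ is the last term of $\mathfrak m$. By~\eqref{eq:entropy} and the chain rule,
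\[
\E\Big|\log\frac{\phi(w)}{\phi^0(w)}\Big|\le\MI(w;X_2\mid\cL^0)+1\le\MI(X_{<1};X_2\mid X_1)+1.
\]
This proves~\eqref{eq:flat}.

\emph{Step 2: a resampling that raises the weight rarely destroys optimality.} We claim that
\begin{equation}\label{eq:compatible}
\big\langle\P\big(y(w')\ge y(w),\ w'\notin\cA\big)\big\rangle\le\frac{C_0+1}{\log K}.
\end{equation}
A \emph{shortcut} is a path that leaves $\gamma$ at a time $t_1$, first returns to it at a time $t_2$, and beats $\gamma[t_1,t_2]$. There is none in $Y$. On the event in~\eqref{eq:compatible} there is one in $Y'$, and every shortcut in $Y'$ has the following properties.
\begin{itemize}
\item $t_2>s+3T$, because $Y'$ and $Y$ have the same law up to time $s+3T$.
\item $t_1<\max I$, because otherwise it would be a shortcut in $Y$.
\item $t_1\ge\min I$, for the same reason, since $y(w')\ge y(w)$.
\end{itemize}
So on this event $\tau\in I$, where $\tau$ is the earliest time after $s$ at which a shortcut starts in $Y'$. Note that $\tau$ is a function of $(X_0',X_{>0})$ and that this function does not depend on $I$.

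Let $\bar\nu$ be the law under which $(X_0,X_1,X_2)$ and $(X_1,X_2,X_{>2})$ have their true distributions, but $X_0$ and $X_{>2}$ are conditionally independent given $(X_1,X_2)$. This law does not depend on $I$ either. The relative entropy of the law of $(X_0',X_{>0})$ with respect to $\bar\nu$ is
\[
\MI(X_0';X_{>2}\mid X_1,X_2)\le\MI(X_{-1},X_0;X_{>2}\mid X_1,X_2)+\MI(w';X_{>2}\mid X_{-1},X_0,X_1,X_2).
\]
Let $U$ denote the coordinates of $(X_{-1},X_0,X_1,X_2)$ other than $w$. Since $w'$ depends on $Y$ only through $\cL=\sigma(U,X_{<-1})$, the last term is at most
\[
\MI(w';Y\mid U)=\MI(w';X_{<-1}\mid U)=\MI(w;X_{<-1}\mid U)\le\MI(X_{<-1};X_0,X_1,X_2\mid X_{-1}).
\]
The relative entropy is therefore at most $\mathfrak m$. Now~\eqref{eq:entropy} with $\psi=\mathbf 1_{\{\tau\in I\}}\log K$ gives
\[
\P(\tau\in I)\log K\le\mathfrak m+K\bar\nu(\tau\in I).
\]
The $K$ windows are disjoint, so averaging proves~\eqref{eq:compatible}.

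\emph{Step 3: conclusion.} Since $w$ and $w'$ are i.i.d.\ given $\cL$, we have $\P(y(w')\ge y(w)\mid Y)\ge3\delta$ outside an event of probability at most $3\delta$. By~\eqref{eq:flat}, \eqref{eq:compatible} and Markov's inequality, we can choose $K$ and $R$ so large that
\[
\P\big(y(w')\ge y(w),\,w'\notin\cA\mid Y\big)\le\delta,\qquad\P\big(\phi(w')>e^{\chi+R}\mid Y\big)\le\delta,\qquad\phi(w)\ge e^{\chi-R}
\]
outside an event of averaged probability at most $2\delta$. When all four bounds hold,
\[
\rho^I(\cA)\ge e^{-\chi-R}\,\P\big(w'\in\cA,\ \phi(w')\le e^{\chi+R}\mid Y\big)\ge\delta e^{-\chi-R}\ge\frac{\delta e^{-2R}}{\phi(w)}.
\]
By~\eqref{eq:gibbs}, the lemma holds with $C_1=e^{2R}/\delta$.
\end{proof}

\section{The cost of connecting two boxes}\label{sec:boxes}
In this section and the next, $n$, $m$ and $K$ are powers of $2$. Let $\Lambda(n,r):=[-n,n]\times[-r,r]^d$. Let $G(n,r)\ge0$ be the largest weight of a path contained in this box, and put $b(n,r):=1+\E[G(n,r)]$. Since $|\xi|\le1\le b$, a path of weight at least $3jb$ contains $j$ consecutive segments of weight at least $2b$. The Markov and BK inequalities give
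\begin{equation}\label{eq:Gtail}
\P\big(G(n,r)\ge3j\,b(n,r)\big)\le2^{-j},\qquad j=0,1,2,\dots
\end{equation}

Lemma~\ref{lem:width} below provides widths $r_n$, which are powers of $2$ satisfying
\begin{equation}\label{eq:widths}
2\le r_n\le4n,\qquad r_n\le r_{2n}\le2r_n.
\end{equation}
We write $\Lambda_n$, $G_n$ and $b_n$ for the above objects with $r=r_n$. Fix a power of two $\Gamma\ge64d+3$, and let $\|\cdot\|$ be the norm of $L^{4(d+1)/\alpha}(\P)$. Define
\[
D_n:=\max\big\{L(u,v)^-:u\in\Lambda_n,\ v\in(\Gamma n,0)+\Lambda_n\big\},\qquad a_n:=1+\|D_n\|.
\]
By~\eqref{eq:widths}, all these pairs $u,v$ can be joined by a path. The goal is to find scales at which the available gain $G_n$ is comparable to the connection cost $a_n$.

\begin{proposition}\label{prop:regular}
There are $c_2>0$ and infinitely many $m$ such that
\begin{equation}\label{eq:regular}
a_{m/K}\le K^{-\alpha}a_m\ \ (1\le K\le m),\qquad a_{Km}\le K^{3/4}a_m\ \ (K\ge1),\qquad\P(G_m\ge c_2a_m)\ge c_2.
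\end{equation}
\end{proposition}

This rests on the following recursion.

\begin{lemma}\label{lem:recursion}
There is $C$, and for each $K\ge3\Gamma^2$ there is $C_K$, such that for all $n\ge K$,
\[
a_n\le CK^{\alpha/2}a_{n/K}+C_Kb_n.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:regular} assuming Lemma~\ref{lem:recursion}]
By~\eqref{eq:azuma} and a union bound, $b_n\le Cn^{2/3}$. Iterating the recursion with a fixed large $K$ gives the same bound for $a_n$. On the other hand, $L=L(o,(\Gamma n,0))$ has non-positive mean, so $\E|L|\le2\E[L^-]\le2a_n$. With Proposition~\ref{prop:fluct}, we get for large $n$
\begin{equation}\label{eq:agrowth}
\tfrac12n^{2\alpha}\le a_n\le Cn^{2/3}.
\end{equation}

We now make the classical choice of P\'olya peaks. By~\eqref{eq:agrowth}, there are arbitrarily large $m_0$ at which $n^{-\alpha}a_n$ exceeds all its earlier values. Let $m$ maximize $n^{-3/4}a_n$ over $n\ge m_0$. Then the second inequality in~\eqref{eq:regular} holds. The first holds for $m/K\ge m_0$ because $\alpha\le\frac34$, and then for $m/K<m_0$ by the choice of $m_0$.

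Apply the recursion at $m$, with $K$ fixed so that $CK^{-\alpha/2}\le\frac12$. It gives $a_m\le2C_Kb_m$. In particular $b_m\ge2$ for large $m$, so $\E[G_m]\ge b_m/2$. By~\eqref{eq:Gtail}, $\E[G_m^2]\le Cb_m^2$. The Paley--Zygmund inequality gives $\P(G_m\ge b_m/4)\ge c$, and the third inequality follows.
\end{proof}

\subsection{Choice of the widths}
We choose $r_n$ so that inexpensive motion is possible both in time and in space.

\begin{lemma}\label{lem:width}
There are $C_3$ and powers of two $r_n$ satisfying~\eqref{eq:widths} with the following property. Call a path \emph{cheap} if it lies in $\Lambda_n$, has length at most $n$, and all its segments have weight at least $-C_3b_n$. Then each of the following events has probability at least $1/C_3$:
\begin{enumerate}
\item[(a)] there is a cheap path of length $n$;
\item[(b)] there is a cheap path along which the first space coordinate increases by at least $r_n/32$.
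\end{enumerate}
\end{lemma}
\begin{proof}
An \emph{$(n,r)$-piece} is a path that ends as soon as its length reaches $n$ or its $\ell^\infty$-distance from its initial position reaches $r$. It is \emph{long} in the first case and \emph{wide} in the second; it may be both. Let $b=b(n,2r)$ and let $J$ be a large integer. One of the two kinds is called \emph{unlikely} for $(n,r)$ if the probability that $\Lambda(n,2r)$ contains a piece of that kind with weight at least $-Jb$ is less than $1/J$.

We claim that for a suitable $J=J(d)$ and any unlikely kind, the following event has probability at most $2^{-k}$: some path from $o$ of weight at least $-k$ consists of $k$ pieces, at least $k/3$ of which are of that kind.

Tile space-time by translates of the cell $[-n,0)\times[0,r)^d$. A piece starting in a cell stays in the corresponding translate of $\Lambda(n,2r)$. There are at most $(2\cdot3^d)^k$ sequences of cells in which the pieces $\pi^1,\dots,\pi^k$ can start, and $2^k$ ways to specify which pieces are of the unlikely kind. The integers $j_i=\lfloor W(\pi^i)/b\rfloor$ have sum at least $-2k$, so $1\le e^{k/5}\prod_ie^{j_i/10}$. Summing over the $j_i$ and using the BK inequality and~\eqref{eq:Gtail}, we bound the probability by
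\[
\big(4\cdot3^de^{1/5}\big)^kA^{2k/3}A_J^{k/3},\qquad\text{where }A:=\sum_{j\in\Z}e^{j/10}\min\{1,2^{1-j/3}\}<\infty.
\]
Here $A_J\le A$ is the same sum with $\min\{1/J,2^{1-j/3}\}$ in the terms with $j\ge-J$. By dominated convergence $A_J\to0$ as $J\to\infty$, and the claim follows.

By the Borel--Cantelli lemma, we can fix one environment in which $L_N/N\to0$ and, for every $(n,r)$ and every unlikely kind, the above event occurs for only finitely many $k$. Let $\gamma^N$ be a maximal path of length $N$ in this environment, and cut it successively into $(n,r)$-pieces. The number $k$ of complete pieces is at least $N/n-1$, and their total weight is $o(N)$. Hence a kind that accounts for a third of the pieces for infinitely many $N$ is not unlikely.

Let $V_N(r)$ be the largest number of non-overlapping segments of $\gamma^N$ whose endpoints are at spatial $\ell^\infty$-distance at least $r$. Along a subsequence, $V_N(r)/N$ converges to some $v(r)$ for every $r$. We have $v(1)\le1$ and $v(2r)\le v(r)/2$. Let $r\ge1$ be the smallest power of $2$ with $v(r)\le1/(2n)$, and put $r_n:=2r$. Then~\eqref{eq:widths} holds.

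At most $V_N(r)\le(\frac12+o(1))N/n$ of the $(n,r)$-pieces are wide. So long pieces are not unlikely for $(n,r)$.

Suppose that $r\ge16$. Then $v(r/8)\ge4v(r/2)>2/n$. Every segment counted by $V_N(r/8)$ has the end of an $(n,r/16)$-piece in its interior. So there are at least $2N/n$ such pieces, and at most $N/n$ of them are long. Thus wide pieces are not unlikely for $(n,r/16)$. If $r<16$, a single step already has displacement at least $r_n/32$.

By symmetry, each of (a) and (b) therefore holds with probability at least $1/(2dJ)$ if the condition on segments is replaced by $W(\pi)\ge-Jb_n$. By~\eqref{eq:Gtail}, there is $J'$ with $\P(G_n>J'b_n)\le1/(4dJ)$. On $\{G_n\le J'b_n\}$, every segment of such a path has weight at least $-(J+2J')b_n$.
\end{proof}

\subsection{From positive probability to high probability}
The next lemma is a form of the sub-multiplicativity of tails familiar from first-passage percolation.

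\begin{lemma}\label{lem:boost}
Let $A,B$ be finite sets of sites and $x\ge0$. Suppose that with probability at least $q$ there is a path from $A$ to $B$ all of whose segments have weight at least $-x$. Then for all integers $k\ge0$,
\[
\P\big(L(A,B)<-k(x+1)\big)\le(1-q)^k.
\]
\end{lemma}
\begin{proof}
Discard all times later than those of $A\cup B$. Let $\mathcal C_j$ be the set of endpoints of paths from $A$ all of whose initial segments have weight at least $-j(x+1)$. For a set $\mathcal C\supset A$, let $\bar{\mathcal C}$ consist of $\mathcal C$ and the sites reached from it in one step. The event $\{\mathcal C_j=\mathcal C\}$ depends only on the environment in $\bar{\mathcal C}$. On this event, every site of $\bar{\mathcal C}$ is the endpoint of a path from $A$ whose initial segments have weight at least $-j(x+1)-1$.

Consider the event that some path from $\bar{\mathcal C}$ to $B$ has only its first site in $\bar{\mathcal C}$ and has all segments of weight at least $-x$. It is independent of $\{\mathcal C_j=\mathcal C\}$. Its probability is at least $q$, since we may cut the path in the hypothesis at its last visit to $\bar{\mathcal C}$. Therefore $\P(\mathcal C_{j+1}\cap B\ne\emptyset\mid\mathcal C_j)\ge q$. As the sets $\mathcal C_j$ increase, $\P(\mathcal C_k\cap B=\emptyset)\le(1-q)^k$.
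\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recursion}]
Let $m=n/K$. Call $z\in\Z\times\Z^d$ a \emph{move} if $\|L(\Lambda_m,z+\Lambda_m)^-\|\le C_Kb_n$. We first show that, for $C_K$ large enough,
\begin{enumerate}
\item[(a)] every integer in $[0,n]$ is the time coordinate of a move;
\item[(b)] every integer in $[0,\lceil r_n/32\rceil]$ is the first space coordinate of a move whose time coordinate is in $[0,n]$.
\end{enumerate}
Taking initial segments in Lemma~\ref{lem:width}, we see that with probability at least $1/C_3$ there is a cheap path whose displacement has the required form. Since $r_m\ge r_n/K$, we can partition $\Lambda_n$ into at most $(CK)^{d+1}$ cells, each contained in $u+\Lambda_m$ for all of its points $u$. For some pair of cells, such a path joins them with probability at least $(CK)^{-2(d+1)}/C_3$. Pick $u$ and $v$ in these cells such that $v-u$ has the required form. Lemma~\ref{lem:boost}, applied to $u+\Lambda_m$ and $v+\Lambda_m$, shows that $v-u$ is a move.

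The set of moves is invariant under the spatial symmetries of the lattice. By (a) and reflection, $(2t,0)$ is a sum of two moves for every $0\le t\le n$. By (b), for every coordinate vector $e_i$ and every integer $|x|\le\lceil r_n/32\rceil$, some vector $(2t,2xe_i)$ with $0\le t\le n$ is a sum of two moves.

Let $u_0\in\Lambda_n$ and $v_0\in(\Gamma n,0)+\Lambda_n$ have even coordinates, and put $R:=64d+2\Gamma\le3\Gamma-1$. Then
\begin{equation}\label{eq:chain}
v_0-u_0=(R+1)(\Gamma m,0)+z_1+\dots+z_R
\end{equation}
for suitable moves $z_i$. Indeed, the first term takes time at most $n$, because $K\ge3\Gamma^2$. The spatial displacement is produced by $32$ pairs of moves per coordinate, which take time at most $64dn$ in total. The remaining time is an even number in $[0,2\Gamma n]$, and it is used up by $\Gamma$ pairs with no displacement.

Read~\eqref{eq:chain} as a chain of translates of $\Lambda_m$ from $u_0+\Lambda_m$ to $v_0+\Lambda_m$, in which shifts by $(\Gamma m,0)$ alternate with moves. Use an optimal path for each move. Each of the $R+1$ gaps can be bridged, whatever its endpoints, at a cost bounded by a translate of $D_m$. Hence
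\[
\Big\|\max_{u\in u_0+\Lambda_m,\ v\in v_0+\Lambda_m}L(u,v)^-\Big\|\le3\Gamma(a_m+C_Kb_n).
\]
The variable $D_n$ is bounded by the maximum of at most $(CK)^{2(d+1)}$ such variables. By the choice of the norm, taking this maximum costs a factor $(CK)^{\alpha/2}$.
\end{proof}

\section{Forcing two optimal paths to meet}\label{sec:meet}

\begin{definition}\label{def:tame}
A \emph{crossing} is a path on the time interval $[0,\ell]$. A \emph{boundary condition} is a pair of deterministic functions $f,g\colon\Z^d\to[-\infty,\infty)$ with $f(0)=g(0)=0$ and $f=-\infty$ outside a finite set. The \emph{value} of a crossing $\pi$ is
\[
f(\pi(0))+W(\pi)+g(\pi(\ell)).
\]
Let $V=V(f,g)$ be the largest value. A crossing is \emph{almost optimal} if its value is at least $V-1$. The boundary condition is \emph{tame} if
\[
\E[V^+]\le3\Delta_\ell,\qquad\text{where }\Delta_\ell:=2+\E[L(o,(\ell,0))^-].
\]
\end{definition}

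\begin{proposition}\label{prop:meet}
There are $c_*>0$ and arbitrarily large $\ell$ such that the following holds for any two tame boundary conditions. With probability at least $c_*$, every almost optimal crossing for the first meets every almost optimal crossing for the second, both at some time in $[\ell/5,\ell/3]$ and at some time in $[2\ell/3,4\ell/5]$.
\end{proposition}

We first chain many gains at a scale $m$ from Proposition~\ref{prop:regular}. The total gain is linear in their number, whereas the connection cost is sub-linear.

\begin{lemma}\label{lem:gain}
There is $q>0$ such that the following holds for every large $m$ satisfying~\eqref{eq:regular} and every power of two $k$. With $n:=2km$, there are increasing events $\mathcal E$ and $\mathcal J$ such that $\mathcal E$ depends only on the environment in $\Lambda_n$, and
\[
\P(\mathcal E)\ge q^k,\qquad\P(\mathcal J^c)\le\tfrac1{200},\qquad L(\Lambda_n,\Lambda_n)\ge\tfrac12c_2ka_m\ \text{ on }\mathcal E\cap\mathcal J.
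\]
\end{lemma}
\begin{proof}
Fix $K\ge\Gamma$ with $K^{-\alpha}\le c_2/800$, and let $m'=m/K$. Partition $\Lambda_m$ into cells as in the proof of Lemma~\ref{lem:recursion}. By~\eqref{eq:regular}, we find $t\in[0,2m]$ and $x_0,x_1\in\Z^d$ such that, with probability at least some $q>0$ independent of $m$, the column $\Z\times[-r_m,r_m]^d$ contains a path from $(0,x_0)+\Lambda_{m'}$ to $(t,x_1)+\Lambda_{m'}$ of weight at least $c_2a_m$. By time reversal, the same holds with $x_0$ and $x_1$ exchanged and with weight at least $c_2a_m-1$.

For $0\le i<k$ put $t_i:=-n+m+i(t+\Gamma m')$, and read the index of $x_i$ modulo $2$. Let $\mathcal E$ be the event that, for each $i$, the column contains a path from $(t_i,x_i)+\Lambda_{m'}$ to $(t_i+t,x_{i+1})+\Lambda_{m'}$ of weight at least $c_2a_m-1$. These paths lie in $\Lambda_n$, and $\P(\mathcal E)\ge q^k$ by the Harris inequality.

The paths can be joined at a total cost of at most $\Sigma$, a sum of $k-1$ deterministic translates of $D_{m'}$. By~\eqref{eq:regular}, $\E[\Sigma]\le c_2ka_m/800$. Take $\mathcal J:=\{\Sigma\le c_2ka_m/4\}$, and note that $c_2a_m\ge4$ for large $m$.
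\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:meet}]
Let $k$ be a large power of $2$, chosen below independently of $m$. Take $m$ and $n$ as in Lemma~\ref{lem:gain}, and put
\[
\ell:=4\Gamma n,\qquad\Lambda^1:=(\Gamma n,0)+\Lambda_n,\qquad\Lambda^2:=(3\Gamma n,0)+\Lambda_n,\qquad G^i:=L(\Lambda^i,\Lambda^i)\ge0.
\]
The time ranges of $\Lambda^1$ and $\Lambda^2$ lie in $[\ell/5,\ell/3]$ and $[2\ell/3,4\ell/5]$. The paths in the definition of $G^i$ may leave $\Lambda^i$.

Let $D$ be the maximum of the four translates of $D_n$ by $(j\Gamma n,0)$, $0\le j\le3$. It bounds the cost of going from $o$ to any site of $\Lambda^1$, from there to $(2\Gamma n,0)$, from there to any site of $\Lambda^2$, and from there to $(\ell,0)$. We have $\E[D]\le4a_n$ and $\Delta_\ell\le2+4\E[D_n]\le4a_n$. The optimal values $V,V'$ for the two boundary conditions satisfy
\begin{equation}\label{eq:Vlower}
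\min\{V,V'\}\ge G^1+G^2-4D.
\end{equation}

Let $\lambda:=10^4a_n$. Let $\mathcal G$ be the event that $D,V,V'\le\lambda$ and that the translates of $\mathcal J$ to both boxes occur. By tameness and Markov's inequality, $\P(\mathcal G^c)\le\frac1{40}$. Let $\widetilde\P$ be the conditional law given the environment outside $\Lambda^1\cup\Lambda^2$. With probability at least $\frac12$,
\begin{equation}\label{eq:outside}
\widetilde\P(\mathcal G)\ge\tfrac{15}{16}.
\end{equation}
We fix an outside environment for which this holds.

\emph{Step 1: almost optimal crossings collect the gain.} For a crossing $\pi$, let $W^i(\pi)\le G^i$ be the weight of its segment between the first and the last visit to $\Lambda^i$, with $W^i(\pi)=0$ if there is no visit. We claim that on $\{D\le\lambda\}$, an almost optimal crossing for either boundary condition satisfies
\begin{equation}\label{eq:collect}
W^i(\pi)\ge G^i-17\lambda,\qquad i=1,2.
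\end{equation}
Removing these segments leaves at most three parts of $\pi$. We count the two boundary terms with the first and the last part. By~\eqref{eq:outside}, some environment $\omega^0\in\mathcal G$ agrees with the given one outside the boxes. In $\omega^0$, each part can be completed to a crossing by attaching paths from $o$ or to $(\ell,0)$, at a total cost of at most $3\lambda$. Since $V,V'\le\lambda$ in $\omega^0$, each part contributes at most $4\lambda$ there.

The three parts collect at most two sites of the boxes. So in the actual environment, the value of $\pi$ is at most $W^1(\pi)+W^2(\pi)+12\lambda+2$. Comparing with~\eqref{eq:Vlower} gives $W^1(\pi)+W^2(\pi)\ge G^1+G^2-17\lambda$, and~\eqref{eq:collect} follows.

\emph{Step 2: choice of the levels.} Let $p_i(x):=\widetilde\P(G^i\ge x)$. By~\eqref{eq:Vlower}, $G^i\le5\lambda$ on $\mathcal G$, so $p_i(17\lambda)\le\frac1{16}$. Put $J:=\lfloor c_2ka_m/(34\lambda)\rfloor$. Lemma~\ref{lem:gain}, \eqref{eq:outside} and the Harris inequality give $p_i(17\lambda J)\ge q^k/2$. Since $a_n\le(2k)^{3/4}a_m$, we have $J\ge ck^{1/4}-1$.

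Suppose that the numbers $u_j:=8p_i(17\lambda j)$ satisfied $u_{j+1}<u_j^2$ for all $1\le j<J$. As $u_1\le\frac12$, this would give $4q^k\le u_J\le2^{-2^{J-1}}$. We fix $k$ so large that this is impossible. Then there are levels $x_i\ge34\lambda$ with
\begin{equation}\label{eq:levels}
p_i(x_i-17\lambda)^2\le\tfrac18p_i(x_i),\qquad p_i(x_i)\ge q^k/2.
\end{equation}

\emph{Step 3: conclusion.} By the Harris inequality, the event $\{D\le\lambda,\ G^1\ge x_1,\ G^2\ge x_2\}$ has $\widetilde\P$-probability at least $\frac{15}{16}p_1(x_1)p_2(x_2)$. Suppose that it occurs, and that two almost optimal crossings do not meet during the time range of $\Lambda^1$. By~\eqref{eq:collect}, there are then two disjoint paths with endpoints in $\Lambda^1$, each of weight at least $x_1-17\lambda>0$.

By the BK inequality and~\eqref{eq:levels}, two such paths exist with $\widetilde\P$-probability at most $p_1(x_1)/8$. Their existence is independent of $G^2$. The same argument applies to $\Lambda^2$. Hence the event in the proposition has $\widetilde\P$-probability at least
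\[
\big(\tfrac{15}{16}-\tfrac18-\tfrac18\big)p_1(x_1)p_2(x_2)\ge q^{2k}/8.
\]
This proves the proposition with $c_*=q^{2k}/16$, which does not depend on $m$.
\end{proof}

\section{Existence of the growth rate}

\subsection{Inserting a slab}\label{sec:insert}
Fix $\ell$. A \emph{type} $\cT$ is a measurable property of a crossing and of the environment in $(0,\ell]\times\Z^d$ that is invariant under spatial translations. By translation in time, it applies to the blocks of a longer path. Define
\[
\Phi_k:=\max_\pi\big(W(\pi)-\#\{\text{blocks of $\pi$ not of type }\cT\}\big),
\]
where $\pi$ ranges over the paths of length $k\ell$ from $o$. The sequence $\E[\Phi_k]$ is super-additive and non-positive. We call $-\lim_k\E[\Phi_k]/k$ the \emph{price} of $\cT$.

\begin{lemma}\label{lem:insert}
If the price of $\cT$ is less than $\delta$, then there is a tame boundary condition for which, with probability at least $1-3\delta$, some almost optimal crossing is of type $\cT$.
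\end{lemma}
\begin{proof}
Since $\E[\Phi_k]\le0$, we can choose a large $k$ with $\E[\Phi_k]\le\E[\Phi_{k-1}]+1$ and $\E[\Phi_k]\ge-\delta k$. An optimizer for $\Phi_k$, chosen by a fixed rule, has at most $L_{k\ell}-\Phi_k$ blocks not of type $\cT$. So for some $i$, its $i$-th block is of type $\cT$ with probability at least $1-\delta$.

Let $f_0(x)$ be the best penalized weight from $o$ to $((i-1)\ell,x)$, and let $g_0(x)$ be the best penalized weight from $(i\ell,x)$ to time $k\ell$. Deleting the $i$-th slab shows that
\[
\Phi':=\max_x\big(f_0(x)+g_0(x)\big)
\]
has the law of $\Phi_{k-1}$. Let $x_0$ be a maximizer, and set
\[
f:=f_0(x_0+\cdot)-f_0(x_0),\qquad g:=g_0(x_0+\cdot)-g_0(x_0).
\]
The $i$-th slab seen from $((i-1)\ell,x_0)$ is i.i.d.\ and independent of $(f,g)$. In this slab,
\[
L(o,(\ell,0))\le V(f,g)\le\Phi_k-\Phi'+1.
\]
Thus $\E[V]\le2$ and $\E[V^+]=\E[V]+\E[V^-]\le\Delta_\ell$. The $i$-th block of the optimizer has value at least $\Phi_k-\Phi'$, so it is almost optimal.

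Now condition on $(f,g)$. By Markov's inequality, each of the two required properties fails for a set of $(f,g)$ of probability at most $\frac13$. Some realization therefore has both.
\end{proof}

\subsection{Attainable entropies}
Let $\bar s:=\log(2d+1)$ and
\[
A_n(s,\eta):=\big\{\exists x:\ L(o,(n,x))\ge-\eta n,\ |S(o,(n,x))-sn|\le\eta n\big\}.
\]
Call $s\in[0,\bar s]$ \emph{attainable} if $\limsup_n\frac1n\log\P(A_n(s,\eta))=0$ for every $\eta>0$.

In this definition $n$ may be restricted to the multiples of any given $\ell$. Indeed, let $n'=\ell\lfloor n/\ell\rfloor$, and let $v$ be the initial site of the segment on $[n',n]$ that is used by the largest number of geodesics to $(n,x)$. Replacing $(n,x)$ by $v$ changes $L$ by at most $\ell$ and $S$ by at most $\bar s\ell$. So $A_n(s,\eta)\subset A_{n'}(s,2\eta)$ for large $n$.

The attainable values form a closed set. If a compact set $\mathcal K\subset[0,\bar s]$ contains none of them, a finite covering gives $\eta,c>0$ such that for large $n$,
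\begin{equation}\label{eq:unattainable}
\P\big(\exists x:\ L(o,(n,x))\ge-\eta n,\ S(o,(n,x))/n\in\mathcal K\big)\le e^{-cn}.
\end{equation}
Since $L_n/n\to0$, attainable values exist. Let $s_-$ and $s_+$ be the smallest and the largest, and put
\[
\err(\pi):=\operatorname{dist}\big(S(\pi),\,[s_-|\pi|,s_+|\pi|]\big)\le\bar s|\pi|,
\]
where the interval is a real interval.

Fix $\eps>0$. Take $\eta$ from~\eqref{eq:unattainable} for $\mathcal K=[0,\bar s]\setminus(s_--\eps,s_++\eps)$, and let $\Theta:=\bar s/\eta$. Outside an event of exponentially small probability in $n$, every path $\pi$ of length $n$ from $o$ satisfies
\begin{equation}\label{eq:linear}
\err(\pi)+\Theta W(\pi)\le2\eps|\pi|.
\end{equation}
Indeed, the left-hand side is negative if $W(\pi)<-\eta n$. Otherwise each of its terms is at most $\eps n$, by~\eqref{eq:unattainable} and~\eqref{eq:azuma}.

Let $B_\ell$ be the event that some path of length $\ell$ from $o$ has a segment of length at least $\ell/5$ violating~\eqref{eq:linear}. By a union bound, $\P(B_\ell)$ decays exponentially in $\ell$. Hence there is $\ell(\eps)$ such that for $\ell\ge\ell(\eps)$, the event $B_\ell$ satisfies~\eqref{eq:rare} with $\delta=\eps/(\bar s+\Theta)$, and
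\begin{equation}\label{eq:ell}
(2\ell+1)^{3(d+1)}\le e^{\eps\ell}.
\end{equation}
The left-hand side of~\eqref{eq:linear} never exceeds $(\bar s+\Theta)|\pi|$. So Lemma~\ref{lem:rare} gives the following for $\ell\ge\ell(\eps)$ and $n=k\ell$. With probability at least $1-e^{-k}$, for every path $\pi$ of length $n$ from $o$ and every subdivision of its blocks into segments $\pi^i$ of length at least $\ell/5$,
\begin{equation}\label{eq:sum}
\sum_i\err(\pi^i)\le3\eps n-\Theta W(\pi).
\end{equation}

\begin{proposition}\label{prop:unique}
There is only one attainable value, that is, $s_-=s_+$.
\end{proposition}
\begin{proof}
Suppose that $\sigma:=(s_+-s_-)/2>0$, and let $s_0:=(s_-+s_+)/2$. Call a crossing $\pi$ \emph{poor} if
\[
S(\pi[t,t'])<s_0(t'-t)\qquad\text{for all }t\in[\ell/5,\ell/3],\ t'\in[2\ell/3,4\ell/5].
\]
Call it \emph{rich} if the opposite strict inequality holds for all such $t,t'$. We claim that for $\ell\ge\ell(\eps)$, both types have price at most $18\eps/\sigma$.

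Let $n=k\ell$ and $0<\eta'\le\min\{\eps,\eps/\Theta\}$. We work on the event that~\eqref{eq:sum} holds. Its right-hand side is at most $4\eps n$ when $W(\pi)\ge-\eta'n$.

Suppose first that $A_n(s_-,\eta')$ occurs. Let $\pi$ be a geodesic to a corresponding endpoint, and let $j$ be the number of its blocks that are not poor. Cut each of these blocks at a pair $t,t'$ for which the defining inequality fails. The middle segments have length at least $\ell/3$, so
\[
(s_-+\eps)n\ge S(\pi)\ge\sum_iS(\pi^i)\ge s_-n+j\sigma\ell/3-4\eps n.
\]
Hence $j\le15\eps k/\sigma$.

Suppose next that $A_n(s_+,\eta')$ occurs. Let $j$ be the least number of blocks that are not rich, over all geodesics to a corresponding endpoint. Cutting these blocks in the same way, we assign to each such geodesic a subdivision with
\[
\sum_iS(\pi^i)\le s_+n-j\sigma\ell/3+4\eps n.
\]
By~\eqref{eq:ell}, there are at most $e^{\eps n}$ lists of cutting points, and each list is shared by at most $\exp\sum_iS(\pi^i)$ geodesics. There are at least $e^{(s_+-\eps)n}$ geodesics in all. Hence $j\le18\eps k/\sigma$.

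Since $s_-$ and $s_+$ are attainable, for either type the event $\{\Phi_k\ge-(\eta'\ell+18\eps/\sigma)k\}$ has probability $e^{-o(k)}$ along a sequence of $k$. Changing one slab changes $\Phi_k$ by at most $\ell+1$. By the bounded difference inequality, the price is at most $\eta'\ell+18\eps/\sigma$. Letting $\eta'\to0$ proves the claim.

Now choose $\eps$ with $18\eps/\sigma<c_*/7$, and then $\ell\ge\ell(\eps)$ as in Proposition~\ref{prop:meet}. Lemma~\ref{lem:insert} gives two tame boundary conditions such that, with probability at least $1-6c_*/7$, the first has a poor almost optimal crossing and the second has a rich one. By Proposition~\ref{prop:meet}, with positive probability these crossings also meet at times $t\in[\ell/5,\ell/3]$ and $t'\in[2\ell/3,4\ell/5]$. This is impossible, because $S(\pi[t,t'])$ depends on $\pi$ only through the sites visited at times $t$ and $t'$.
\end{proof}

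\subsection{The zero temperature limit}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s$ be the unique attainable value. Then~\eqref{eq:unattainable} is~\eqref{eq:uniform} with $s$ in place of $\se$. The number $M_n$ is the sum of $M(o,(n,x))$ over the at most $(2n+1)^d$ optimal endpoints, and $L_n/n\to0$. By the Borel--Cantelli lemma, $\frac1n\log M_n\to s$ almost surely. In view of~\eqref{eq:easy}, it remains to prove $\se\le s$.

Fix $\eps>0$ and $\ell\ge\ell(\eps)$. For sites $u,v$ joined by a path of length $\ell$, define $S_\beta(u,v)$ by
\[
\sum_{\pi\colon u\to v}e^{\beta W(\pi)}=e^{\beta L(u,v)+S_\beta(u,v)}.
\]
Then $S_\beta\le\bar s\ell$, and $S_\beta\downarrow S$ as $\beta\to\infty$. Enlarge $B_\ell$ by the event that $S_\beta(o,(\ell,x))>S(o,(\ell,x))+\eps\ell$ for some $x$. For large $\beta\ge\Theta$, the enlarged event still satisfies~\eqref{eq:rare}. We have $S_\beta+\Theta W\le(s+3\eps)\ell$ on blocks that are not bad, and $S_\beta+\Theta W\le(\bar s+\Theta)\ell$ on all blocks.

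Decompose the partition function according to the positions at the multiples of $\ell$. By Lemma~\ref{lem:rare} and~\eqref{eq:ell}, almost surely for large $n=k\ell$,
\begin{align*}
\log Z_n^\beta+\beta\en n&\le\eps n+\max_\pi\Big(\beta W(\pi)+\sum_{i=1}^kS_\beta(\pi^i)\Big)\\
&\le(s+5\eps)n+(\beta-\Theta)L_n,
\end{align*}
where the $\pi^i$ are the blocks of $\pi$. Therefore $\se\le\fe(\beta)+\beta\en\le s+5\eps$, and $\eps$ was arbitrary.
\end{proof}

\subsection{Continuity and positivity}
\begin{proof}[Proof of Theorem~\ref{thm:bernoulli} for $p<\pcr$]
The convergence is contained in Theorem~\ref{thm:main}.

For continuity, fix $p_0\in(0,\pcr)$ and $\eps>0$. Define $W$, $\Theta$, $\ell\ge\ell(\eps)$ and $B_\ell$ for the parameter $p_0$. The event $B_\ell$ depends on finitely many sites, so it still satisfies~\eqref{eq:rare} for all $p$ close to $p_0$. Thus~\eqref{eq:sum} remains valid for these $p$. Almost surely for large $n=k\ell$, the blocks of every maximal path satisfy
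\[
\Big|\sum_{i=1}^kS(\pi^i)-\se(p_0)n\Big|\le3\eps n+\Theta\big(E_n-\en(p_0)n\big).
\]
By~\eqref{eq:ell}, $\log M_n$ differs by at most $\eps n$ from the maximum of $\sum_iS(\pi^i)$ over maximal paths. Hence
\[
|\se(p)-\se(p_0)|\le4\eps+\Theta\big(\en(p)-\en(p_0)\big).
\]
The function $\en$ is an infimum of polynomials in $p$, so it is upper semi-continuous. Letting $p\to p_0$ and then $\eps\to0$ proves continuity.

Positivity is the analogue for our lattice of the theorem in~\cite{DKNPS}; we include a short proof. Suppose that $\se(p)=0$. By~\eqref{eq:agrowth} we can fix $\ell$ with $\en\ell>6\Delta_\ell+3$. Let $\cT$ be the property that $S$ vanishes on all segments of the crossing. A maximal path of length $k\ell$ has at most $\log_2M_{k\ell}=o(k)$ blocks not of type $\cT$, so $\cT$ has price $0$.

Consider any tame boundary condition and the ladder $(0,\ell]\times\{0,e_1\}$. With probability at least $\frac12$, the optimal value computed with the ladder closed is at most $6\Delta_\ell$. Independently of this, the ladder is open with probability $p^{2\ell}$, and then $V\ge\en\ell$. When both events occur, every almost optimal crossing visits the ladder at least three times. Its first and last visits are joined by at least two open paths, so it is not of type $\cT$. This contradicts Lemma~\ref{lem:insert} for $3\delta<p^{2\ell}/2$.
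\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} M.~Aizenman and D.~J.~Barsky, Sharpness of the phase transition in percolation models, \emph{Comm. Math. Phys.} 108 (1987), 489--526.
\bibitem{AL} M.~Aizenman and E.~H.~Lieb, The third law of thermodynamics and the degeneracy of the ground state for lattice systems, \emph{J. Stat. Phys.} 24 (1981), 279--297.
\bibitem{AW} M.~Aizenman and J.~Wehr, Rounding effects of quenched randomness on first-order phase transitions, \emph{Comm. Math. Phys.} 130 (1990), 489--528.
\bibitem{AGH} R.~Arratia, S.~Garibaldi and A.~W.~Hales, The van den Berg--Kesten--Reimer operator and inequality for infinite spaces, \emph{Bernoulli} 24 (2018), 433--448.
\bibitem{BK85} J.~van den Berg and H.~Kesten, Inequalities with applications to percolation and reliability, \emph{J. Appl. Probab.} 22 (1985), 556--569.
\bibitem{BK93} J.~van den Berg and H.~Kesten, Inequalities for the time constant in first-passage percolation, \emph{Ann. Appl. Probab.} 3 (1993), 56--80.
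\bibitem{Cha} L.~Chayes, On the critical behavior of the first passage time in $d\ge3$, \emph{Helv. Phys. Acta} 64 (1991), 1055--1071.
\bibitem{CPV} F.~Comets, S.~Popov and M.~Vachkovskaia, The number of open paths in an oriented $\rho$-percolation model, \emph{J. Stat. Phys.} 131 (2008); arXiv:0707.0818.
\bibitem{CSY} F.~Comets, T.~Shiga and N.~Yoshida, Directed polymers in a random environment: path localization and strong disorder, \emph{Bernoulli} 9 (2003), 705--723.
\bibitem{DKNPS} H.~Duminil-Copin, H.~Kesten, F.~Nazarov, Y.~Peres and V.~Sidoravicius, On the number of maximal paths in directed last-passage percolation, \emph{Ann. Probab.} 48 (2020); arXiv:1801.05777.
\bibitem{FJ} R.~Fukushima and S.~Junk, Number of paths in oriented percolation as zero temperature limit of directed polymer, arXiv:2103.13687.
\bibitem{GGM} O.~Garet, J.-B.~Gou\'er\'e and R.~Marchand, The number of open paths in oriented percolation, \emph{Ann. Probab.} 45 (2017); arXiv:1312.2571.
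\bibitem{JRS} C.~Janjigian, F.~Rassoul-Agha and T.~Sepp\"al\"ainen, Differentiability of the shape function in the planar corner growth model, arXiv:2611.33433.
\bibitem{KS} H.~Kesten and V.~Sidoravicius, A problem in last-passage percolation, \emph{Braz. J. Probab. Stat.} 24 (2010); arXiv:0706.3626.
\bibitem{Men} M.~V.~Menshikov, Coincidence of critical points in percolation problems, \emph{Soviet Math. Dokl.} 33 (1986), 856--859.
\bibitem{Nak} S.~Nakajima, On properties of optimal paths in first passage percolation, arXiv:1709.03647.
\bibitem{NP} C.~M.~Newman and M.~S.~T.~Piza, Divergence of shape fluctuations in two dimensions, \emph{Ann. Probab.} 23 (1995), 977--1005.
\bibitem{OAI} OpenAI, Strict convexity and differentiability of the planar exponential first-passage limit shape, preprint (2026), \texttt{github.com/openai/math}.
\end{thebibliography}

\end{document}
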